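\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\renewcommand{\Re}{\Real}
\renewcommand{\Im}{\Imag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title{Zeros of exceptional orthogonal polynomials:\\ a proof of the Kuijlaars--Milson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuijlaars and Milson conjectured that the regular zeros of exceptional orthogonal polynomials behave like classical zeros, and that the exceptional zeros converge to the zeros of the polynomial $\eta$ in the denominator of the weight. We prove this for every exceptional system of Hermite, Laguerre or Jacobi type, without assuming that the zeros of $\eta$ are simple. We find the displacement of each regular zero from the corresponding classical zero, uniformly in its index. The exceptional zeros have complete asymptotic expansions, and near a multiple zero of $\eta$ they form a scaled copy of the zeros of a Bessel polynomial. We also treat the case where $\eta$ vanishes inside the interval, so that the Hermite results extend to arbitrary partitions.
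\end{abstract}

\section{Introduction}

Exceptional orthogonal polynomials are complete systems of polynomial eigenfunctions of a Sturm--Liouville problem in which finitely many degrees do not occur. Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM} showed that every such system is of Hermite, Laguerre or Jacobi type, with a weight
\begin{equation}\label{eq:weight}
W(x)=\frac{W_0(x)}{\eta(x)^2},
\end{equation}
where $W_0$ is a classical weight and $\eta$ is a polynomial. Zeros in the interval of orthogonality are called \emph{regular}, and the others \emph{exceptional}. The following was proposed in \cite[Conjecture 1.1]{KM}.

\begin{conjecture}[Kuijlaars, Milson]\label{conj:KM}
As the degree tends to infinity, the regular zeros of any exceptional system are asymptotically like those of the classical polynomials for $W_0$, while the exceptional zeros tend to the zeros of $\eta$.
\end{conjecture}

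The first assertion is meant both locally, in the sense of Mehler--Heine limits, and globally, in the sense of zero counting measures.

Early results concerned families obtained by one Darboux transformation; see for instance \cite{GMM}. Kuijlaars and Milson \cite{KM} proved the first assertion for exceptional Hermite polynomials. They also showed that each \emph{simple} zero of $\eta$ attracts an exceptional zero at the rate $O(n^{-1/2})$. Analogous theorems for Wronskian families of Laguerre and Jacobi type are due to Bonneux and Kuijlaars \cite{BK} and to Bonneux \cite{Bon}. Simanek \cite{Sim} found the exact leading term in the three cases, again for simple zeros. For one-step Jacobi families, Horv\'ath \cite{Hor} obtained convergence from outer ratio asymptotics, an approach that does not depend on simplicity.

Multiple zeros of $\eta$ do occur; see \cite{GKM} and the example in Section~\ref{sect:results}. There are also Jacobi families with continuous parameters that lie outside the class treated in \cite{Bon}; see \cite{GGM2}. In the Hermite case, simplicity of the nonzero zeros is a conjecture of Veselov \cite{FHV}, which is known in special cases \cite{Dur,GG}. We do not settle Veselov's conjecture, and we do not need it.

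In this paper we prove Conjecture~\ref{conj:KM} in full, with sharp asymptotics for both kinds of zeros. The argument uses only the differential equation, so no Wronskian formula or list of families is required. The results are stated in Section~\ref{sect:results}. Section~\ref{sect:structure} expresses an exceptional polynomial through one classical polynomial and its derivative. The regular zeros are treated in Section~\ref{sect:regular}, the exceptional zeros in Section~\ref{sect:exceptional}, and zeros of $\eta$ inside the interval in Section~\ref{sect:singular}.

\section{Exceptional orthogonal polynomials}\label{sect:results}

We use the following classical data, with $\alpha,\beta>-1$.
\[
\begin{array}{l|ccccc}
 & I & W_0 & p & \nu_N^2 & g\\ \hline
\text{Hermite} & \mathbb R & e^{-x^2} & 1 & 2N & i\operatorname{sgn}\Im x\\
\text{Laguerre} & (0,\infty) & x^\alpha e^{-x} & x & N & -\sqrt{-x}\\
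\text{Jacobi} & (-1,1) & (1-x)^\alpha(1+x)^\beta & 1-x^2 & N(N+\alpha+\beta+1) & \sqrt{x^2-1}
\end{array}
\]
Here $g$ is the branch of $\sqrt{-p}$ on $\mathbb C\setminus\overline I$ with $\Im g(x)\,\Im x>0$ for non-real $x$. Let $q=(pW_0)'/W_0$, which is a polynomial of degree one. The classical orthogonal polynomial $Q_N$ of degree $N$ solves
\begin{equation}\label{eq:classical}
pY''+qY'+\nu^2Y=0,\qquad \nu=\nu_N>0.
\end{equation}
Its zeros are denoted by $c_{1,N}<\dots<c_{N,N}$.

By an \emph{exceptional system} we mean a real polynomial $\eta\neq0$ and real polynomials $P_n$ of degree $n$, given for all but finitely many $n$, with two properties.
\begin{enumerate}
\item[(i)] The $P_n$ are eigenfunctions of an operator $y\mapsto W^{-1}(pWy')'+Vy$, where $W$ is given by \eqref{eq:weight} and $V$ is a real rational function.
\item[(ii)] At each finite endpoint of $I$, the polynomial $\eta$ and at least one $P_n$ are nonzero.
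\end{enumerate}
We call the system \emph{regular} if $\eta$ has no zeros in $I$.

By \cite[Theorem 1.1 and Proposition 7.10]{GGM}, every system of exceptional orthogonal polynomials satisfies (i), after an affine change of variable, with an $\eta$ that has no zeros in $I$. Condition (ii) is a normalization. Factors of $\eta$ that vanish at an endpoint are moved into $W_0$, and such factors common to all $P_n$ are divided out. This changes $\alpha,\beta$ by even integers, and the resulting values exceed $-1$ because the weight is integrable. Thus the regular systems include all those to which Conjecture~\ref{conj:KM} refers.

Throughout we write
\[
N=n-\deg\eta,\qquad f_N=P_n/\eta .
\]
By (i), the $f_N$ are eigenfunctions of
\[
T=p\frac{d^2}{dx^2}+q\frac{d}{dx}+U
\]
for some real rational function $U$. Up to a constant, $U$ equals $-(pf_N''+qf_N')/f_N$. So $U$ is bounded at infinity, and by (ii) it is regular at the finite endpoints. We subtract a constant to make $U(\infty)=0$. Letting $x\to\infty$ then identifies the eigenvalue:
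\begin{equation}\label{eq:ODE}
Tf_N+\nu^2f_N=0.
\end{equation}
Let $\zeta\in\mathbb C$ with $p(\zeta)\ne0$. Inserting the Laurent series of $f_N$ in \eqref{eq:ODE} shows that there is an integer $m=m_\zeta\ge0$, independent of $N$, such that
\begin{equation}\label{eq:m}
U=-\frac{m(m+1)p(\zeta)}{(x-\zeta)^2}+O\Bigl(\frac1{x-\zeta}\Bigr),\qquad \ord_\zeta f_N\in\{-m,\,m+1\}.
\end{equation}
We will see that $m_\zeta\le\ord_\zeta\eta$. Put
\[
\tau(x)=\prod_\zeta(x-\zeta)^{m_\zeta(m_\zeta+1)/2}.
\]
In the usual Wronskian constructions, $\tau$ is a constant multiple of $\eta$.

Our first theorem locates all regular zeros.

\begin{theorem}\label{thm:regular}
For a regular system and large $n$, the polynomial $P_n$ has exactly $N$ zeros $x_{1,n}<\dots<x_{N,n}$ in $\overline I$. They are simple and lie in $I$, and $Q_N'$ has no zero in the closed interval between $x_{k,n}$ and $c_{k,N}$. Uniformly for $1\le k\le N$, with $c=c_{k,N}$,
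\begin{equation}\label{eq:regular}
x_{k,n}=c-\frac{p(c)\,\tau'(c)}{\nu^2\,\tau(c)}+O\Bigl(\frac{p(c)}{\nu^4(1+|c|)}\Bigr).
\end{equation}
\end{theorem}

The exceptional zeros are described by the reverse Bessel polynomials
\[
\theta_m(u)=\sum_{k=0}^m\gamma_k\,u^{m-k},\qquad \gamma_k=\frac{(m+k)!}{2^k\,k!\,(m-k)!}.
\]
Thus $\theta_1=u+1$ and $\theta_2=u^2+3u+3$. We set $\gamma_k=0$ for $k>m$. The zeros $u_1,\dots,u_m$ of $\theta_m$ are simple and have negative real parts \cite{Gro}.

\begin{theorem}\label{thm:exceptional}
For any exceptional system, let $\zeta\notin\overline I$ be a zero of $\eta$ of multiplicity $\mu$, and let $m=m_\zeta$. Fix a sufficiently small disc around $\zeta$. For large $n$, the polynomial $P_n$ has exactly $\mu$ zeros in this disc. They are $\zeta$ itself, with multiplicity $\mu-m$, and $m$ simple zeros
\begin{equation}\label{eq:exceptional}
z_{k,n}=\zeta-\frac{g(\zeta)\,u_k}{\nu}-\frac{p'(\zeta)\,u_k^2}{4\nu^2}+O(\nu^{-3}),\qquad k=1,\dots,m.
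\end{equation}
Each $z_{k,n}$ has a complete asymptotic expansion in powers of $1/\nu$.
\end{theorem}

For $m=1$, the term of order $1/\nu$ is the one found in \cite{Sim}.

\begin{corollary}\label{cor:KM}
Conjecture~\ref{conj:KM} holds for every system of exceptional orthogonal polynomials.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:regular} there are exactly $\deg\eta$ exceptional zeros for large $n$, and Theorem~\ref{thm:exceptional} accounts for all of them.

The counting functions of the $x_{k,n}$ and the $c_{k,N}$ differ by at most one. Hence the normalized counting measures have the same weak limit under any common scaling. By \eqref{eq:regular}, $x_{k,n}-c_{k,N}$ is always $O(1/N)$, and it is also $O(\nu^{-2})$ times the distance from $c_{k,N}$ to a finite endpoint. So the classical Mehler--Heine limits carry over.
\end{proof}

For the same reason, the Airy asymptotics of the largest Hermite and Laguerre zeros carry over as well.

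Our last theorem removes the regularity assumption. For Wronskian Jacobi polynomials, Bonneux \cite[Section 6.4]{Bon} observed numerically that a zero of $\eta$ inside the interval seems to attract two exceptional zeros. Part (b) explains this.

\begin{theorem}\label{thm:singular}
For any exceptional system, the following hold for large $n$.
\begin{enumerate}
\item[(a)] Every zero of $P_n$ outside $I$ is within $C/\nu$ of a zero of $\eta$, where $C$ does not depend on $n$.
\item[(b)] Let $\zeta\in I$ be a zero of $\eta$ and let $m=m_\zeta$. A sufficiently small fixed disc around $\zeta$ contains exactly $2m$ non-real zeros of $P_n$ if $\ord_\zeta f_N=-m$, and none if $\ord_\zeta f_N=m+1$.
\end{enumerate}
\end{theorem}

We spell out the Hermite case. Let $\lambda$ be any partition, of length $\ell$, and put $k_j=\lambda_j+\ell-j$. Then
\[
\eta=H_\lambda=\Wr[H_{k_\ell},\dots,H_{k_1}],\qquad P_n=\Wr[H_{k_\ell},\dots,H_{k_1},H_{n-|\lambda|+\ell}]
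\]
form an exceptional system with $U=2(\log H_\lambda)''$. It is regular when $\lambda$ is even; see \cite[Section 2]{KM}. By \eqref{eq:m}, a zero $\zeta$ of $H_\lambda$ has multiplicity $m_\zeta(m_\zeta+1)/2$. We obtain the following improvement of the theorems in \cite{KM}.

\begin{corollary}\label{cor:Hermite}
Let $\lambda$ be a partition and $N=n-|\lambda|$. Let $\zeta$ be a zero of $H_\lambda$ of multiplicity $m(m+1)/2$ with $\pm\Im\zeta>0$. For large $n$, the zeros of $P_n$ near $\zeta$ are $\zeta$ itself, with multiplicity $m(m-1)/2$, and
\[
z_{k,n}=\zeta\mp\frac{iu_k}{\sqrt{2N}}+O(N^{-3/2}),\qquad k=1,\dots,m.
\]
If $\lambda$ is even, there are no other non-real zeros, and the real zeros satisfy
\[
x_{k,n}=c_{k,N}-\frac{H_\lambda'(c_{k,N})}{2N\,H_\lambda(c_{k,N})}+O(N^{-2})
\]
uniformly for $1\le k\le N$.
\end{corollary}

Here is a regular system with a multiple zero. Among the Laguerre families of \cite{BK} is the one with weight $x^7e^{-x}/\eta^2$, where
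\[
\eta=\Wr\bigl[L_4^{(5)}(-x),L_1^{(5)}(-x)\bigr]=-\tfrac18(x+6)^3(x+14).
\]
At $\zeta=-6$ we have $m=2$. By Theorem~\ref{thm:exceptional}, one zero of $P_n$ stays at $-6$, and two more approach it from outside the real line, at
\[
-6+\sqrt{6/N}\;\frac{-3\pm i\sqrt3}{2}+O(1/N).
\]

\section{A structure formula}\label{sect:structure}

Let $\Sigma$ consist of the zeros of $\eta$ and the poles of $U$. It contains no endpoint of $I$. If $\Sigma$ is empty, then $U=0$ and $f_N$ is a multiple of $Q_N$, so we assume $\Sigma\neq\emptyset$. The degree of a rational function means the degree of its numerator minus that of its denominator.

The first lemma generalizes \cite[Lemma 4.1]{KM}. The use of order sequences in its proof is borrowed from \cite[Section 4]{GGM}.

\begin{lemma}\label{lem:finite}
There is a real polynomial $\rho$, of degree $K$ say and with zero set $\Sigma$, such that $\rho f_N$ is a linear combination of $Q_{N-K},\dots,Q_{N+K}$ for all large $N$. Moreover, $m_\zeta\le\ord_\zeta\eta$ for every $\zeta$.
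\end{lemma}

\begin{proof}
The complex span $\mathcal F$ of the $f_N$ is $T$-invariant and has finite codimension in $\eta^{-1}\mathbb C[x]$. For $\zeta\in\Sigma$, functions whose orders at $\zeta$ are distinct and are not attained in $\mathcal F$ are linearly independent modulo $\mathcal F$. So there is a $k\ge\deg\eta$ such that, at each $\zeta\in\Sigma$, every integer $\ge k$ is the order of an element of $\mathcal F$. Put $\rho=\prod_{\zeta\in\Sigma}(x-\zeta)^k$.

Let $\varphi$ be a polynomial. At a given $\zeta\in\Sigma$, we can approximate $\rho\varphi$ to arbitrarily high order by elements of $\mathcal F$. For fixed $j$, the operator $T^j$ preserves $\mathcal F$ and lowers orders by at most $2j$. Hence $\ord_\zeta T^j(\rho\varphi)\ge-\ord_\zeta\eta$, and so
\begin{equation}\label{eq:invariant}
T^j(\rho\varphi)\in\eta^{-1}\mathbb C[x]\qquad\text{for all } j\ge0.
\end{equation}

By \eqref{eq:m}, $T$ lowers the order at $\zeta$ by exactly two unless that order is $m+1$ or $-m$. Choose $\varphi\in\{1,x-\zeta\}$ so that $\ord_\zeta(\rho\varphi)$ has the parity of $m$. Then some $T^j(\rho\varphi)$ has order $-m$, and \eqref{eq:invariant} gives $m_\zeta\le\ord_\zeta\eta$. Outside $\Sigma$ we have $m_\zeta=0$.

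Now let $\deg\varphi<N-K$. If $y$ is a rational function of degree $j\in\mathbb Z$, then $Ty+\nu_j^2y$ has lower degree, where $\nu_j^2$ is given by the formula in the table. By \eqref{eq:invariant}, the functions $T^j(\rho\varphi)$ therefore span a finite-dimensional $T$-invariant subspace of $\eta^{-1}\mathbb C[x]$. The eigenvalues of $T$ on this subspace are among the $-\nu_j^2$ with $-\deg\eta\le j<N$. For large $N$, none of these equals $-\nu_N^2$. Thus $\rho\varphi=(T+\nu^2)y$ for some $y\in\eta^{-1}\mathbb C[x]$, and by \eqref{eq:ODE},
\[
\rho f_N\,\varphi\,W_0=\bigl(pW_0\,(y'f_N-yf_N')\bigr)'.
\]
The left side is a polynomial times $W_0$, so the function being differentiated has no poles in $I$. That function tends to zero at both ends of $I$. It follows that the polynomial $\rho f_N$, of degree $N+K$, is orthogonal with respect to $W_0$ to all polynomials of degree less than $N-K$.
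\end{proof}

A formula of the next kind is what one gets by reducing a Darboux intertwiner modulo the differential equation, as in \cite{Obl,GGM}. The recursion for its coefficients is of a type familiar from uniform asymptotics \cite{Olv}. What we need is convergence of the series and control of the poles.

\begin{proposition}\label{prop:structure}
After multiplying each $P_n$ by a constant, we have for large $N$
\begin{equation}\label{eq:structure}
f_N=AQ_N+BpQ_N',\qquad A=\sum_{j\ge0}A_j\nu^{-2j},\quad B=\sum_{j\ge1}B_j\nu^{-2j},
\end{equation}
where the $A_j,B_j$ are real rational functions, independent of $N$, with the following properties.
\begin{enumerate}
\item[(a)] $A_0=1$. For $j\ge1$, the functions $A_j,B_j$ lie in a fixed finite-dimensional normed space of rational functions vanishing at infinity, and their norms are at most $C^j$.
\item[(b)] If $Y$ is any solution of \eqref{eq:classical}, then $AY+BpY'$ is annihilated by $T+\nu^2$.
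\item[(c)] The only possible poles of $A_j,B_j$ are the zeros $\zeta$ of $\tau$, and their order is at most $m=m_\zeta$. With $s=x-\zeta$,
\begin{align*}
A_j&=(-p(\zeta))^{j}\gamma_{2j}\,s^{-2j}+O(s^{1-2j}),\\
B_j&=(-p(\zeta))^{j-1}\gamma_{2j-1}\,s^{1-2j}+O(s^{2-2j}).
\end{align*}
\item[(d)] $B_1=\tau'/\tau$ and $U=2pB_1'+p'B_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:finite} and the three-term recurrence, $\rho f_N=aQ_N+bQ_{N-1}$ with real polynomials satisfying $\deg a\le K$ and $\deg b\le K-1$. The classical structure relation expresses $Q_{N-1}$ as a constant times $pQ_N'$ plus a polynomial of degree at most one times $Q_N$. Hence $f_N=AQ_N+BpQ_N'$ with $A\in\mathbb R\oplus\mathcal B$ and $B\in\mathcal B$, where
\[
\mathcal B=\{b/\rho:\ b\in\mathbb R[x],\ \deg b<K\}.
\]

Write $\mathcal DB=2pB'+p'B$. For a solution $Y$ of \eqref{eq:classical}, differentiation gives
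\[
(T+\nu^2)(AY+BpY')=\bigl(TA-\nu^2\mathcal DB\bigr)Y+\bigl(2A'+(pB)''-(qB)'+UB\bigr)pY'.
\]
For $Y=Q_N$ the left side is zero. The two coefficients on the right have a fixed denominator and numerators of bounded degree, while $Q_N$ and $pQ_N'$ are coprime. So both coefficients vanish for large $N$:
\begin{equation}\label{eq:system}
\nu^2\mathcal DB=TA,\qquad 2A'=-(pB)''+(qB)'-UB.
\end{equation}
This proves (b).

The operator $d/dx$ is injective on $\mathcal B$. So is $\mathcal D$, because its kernel is spanned by $p^{-1/2}$, which is constant or not rational. Apply linear left inverses of these two maps to \eqref{eq:system}. We get
\[
B=\nu^{-2}SA,\qquad A=A(\infty)+RB,
\]
with linear maps $S:\mathbb R\oplus\mathcal B\to\mathcal B$ and $R:\mathcal B\to\mathcal B$ that do not depend on $N$. For large $N$, it follows that $A=A(\infty)\sum_{j\ge0}\nu^{-2j}(RS)^j1$. Since $f_N\ne0$, we have $A(\infty)\ne0$, and we normalize $A(\infty)=1$. This gives \eqref{eq:structure} and (a).

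The equations \eqref{eq:system} hold for a sequence of values of $\nu^{-2}$ tending to zero, so they hold coefficient by coefficient:
\begin{equation}\label{eq:recursion}
\mathcal DB_{j+1}=TA_j\quad(j\ge0),\qquad 2A_j'=-(pB_j)''+(qB_j)'-UB_j\quad(j\ge1).
\end{equation}
Fix $\zeta\in\Sigma$ and put
\[
e_k=\frac{m(m+1)-k(k+1)}{2(k+1)},\qquad\text{so that}\quad\gamma_{k+1}=e_k\gamma_k.
\]
From \eqref{eq:m} and \eqref{eq:recursion} we read off, for $k\ge0$ and any constant $a$,
\begin{align*}
A_j=as^{-k}+O(s^{1-k})\ &\Longrightarrow\ B_{j+1}=e_k\,a\,s^{-k-1}+O(s^{-k}),\\
B_j=as^{-k}+O(s^{1-k})\ &\Longrightarrow\ A_j=-p(\zeta)\,e_k\,a\,s^{-k-1}+O(s^{-k}).
\end{align*}
Starting from $A_0=1$, this yields the two expansions in (c).

Since $e_k\ne0$ for $k>m$, a pole of order greater than $m$ in one member of the sequence $A_0,B_1,A_1,B_2,\dots$ would produce poles of unbounded order in the later members. That is impossible in $\mathcal B$, and (c) follows. In particular $B_1$ has only simple poles, with residues $m_\zeta(m_\zeta+1)/2$, and it vanishes at infinity. So $B_1=\tau'/\tau$. Finally, $U=TA_0=\mathcal DB_1$.
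\end{proof}

\section{Proof of Theorem \ref{thm:regular}}\label{sect:regular}

Let $Z$ be the set of zeros of $\tau$. If $Z$ is empty, then $f_N=Q_N$ by Proposition~\ref{prop:structure}, and all three theorems are immediate. So assume $Z\ne\emptyset$, and define on $\mathbb C\setminus Z$
\[
\delta(x)=\dist(x,Z),\qquad \varepsilon(x)=\frac{1+\delta(x)}{\nu\,\delta(x)},\qquad r(x)=\frac{|p(x)|}{\nu^2\delta(x)}.
\]
The next lemma does not assume regularity.

\begin{lemma}\label{lem:pair}
There are constants $M,\varepsilon_0>0$ such that the following holds for large $N$. Let $x_0\in\mathbb C\setminus Z$ be a zero of $Q_N$ or of $f_N$, with $p(x_0)\ne0$ and $\varepsilon(x_0)\le\varepsilon_0$. Then the closed disc $D$ with centre $x_0$ and radius $5Mr(x_0)$ contains no zero of $pQ_N'$, exactly one zero $c$ of $Q_N$, and exactly one zero $x_*$ of $f_N$. The zero $x_*$ is simple and lies in $I$. Moreover, $|x_*-c|\le2Mr(x_0)\le 3Mr(c)$ and
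\[
x_*=c-\nu^{-2}p(c)B_1(c)+O\bigl(r(c)\varepsilon(c)^2\bigr).
\]
\end{lemma}

\begin{proof}
An element of $\mathcal B$ whose poles lie in $Z$ and have order at most $k$ is bounded by a constant times its norm times $\delta^{-1}(1+1/\delta)^{k-1}$. Also $1+1/\delta=\nu\varepsilon$. Hence parts (a) and (c) of Proposition~\ref{prop:structure} give, wherever $\varepsilon$ is sufficiently small,
\[
A=1+O(\varepsilon^2),\qquad \nu^2B=B_1+O(\varepsilon^2/\delta),\qquad B_1=O(1/\delta).
\]
Put $h=pB/A$. At such points, for some constant $M$,
\begin{equation}\label{eq:h}
h=\nu^{-2}pB_1+O(r\varepsilon^2),\qquad |h|\le Mr.
\end{equation}
We have $p=O((1+\delta)^2)$ and $|p'|+|q|=O(1+\delta)$, and $\varepsilon\ge1/\nu$. Therefore
\begin{equation}\label{eq:small}
\frac r\delta=\frac{\nu^2r^2}{|p|}=O(\varepsilon^2),\qquad \frac{r\,(|p'|+|q|)}{|p|}=O(\varepsilon^2).
\end{equation}
In particular $h=O(\delta\varepsilon^2)$, and Cauchy's estimate on discs of radius $\delta/2$ gives $h'=O(\varepsilon^2)$.

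From now on, $r$ and $\varepsilon$ denote the values at $x_0$, and $\varepsilon_0$ is taken small. By \eqref{eq:small}, both $p$ and $\delta$ are constant on $D$ up to a factor $1+O(\varepsilon^2)$. The function $v=Q_N/Q_N'$ satisfies
\begin{equation}\label{eq:Riccati}
v'=1+\frac qp\,v+\frac{\nu^2}{p}\,v^2,
\end{equation}
and $f_N=AQ_N'\,(v+h)$. We have $Q_N'(x_0)\neq0$, since otherwise $Q_N$ would have a double zero at $x_0$. So one of $v$ and $v+h$ vanishes at $x_0$, and both are at most $Mr$ in modulus there.

As long as $|v|\le10Mr$ in $D$, equations \eqref{eq:small} and \eqref{eq:Riccati} give $v'=1+O(\varepsilon^2)$. Integrating along a radius then gives $|v|\le9Mr$. By continuity, these bounds hold throughout $D$. Thus $Q_N'$ has no zero in $D$, and both $v$ and $v+h$ have derivative $1+O(\varepsilon^2)$ there. Both are therefore injective on $D$. By Rouch\'e's theorem they have zeros $c$ and $x_*$, respectively, within $2Mr$ of $x_0$. One of these two zeros is $x_0$ itself.

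The point $c$ is a zero of $Q_N$, so $c\in I$. Hence
\[
|\overline{x_*}-x_0|\le|x_*-c|+|c-x_0|\le4Mr.
\]
So $\overline{x_*}$ is also a zero of $f_N$ in $D$, and $x_*$ is real. It belongs to $I$ because $p$ does not vanish in $D$. Finally,
\[
0=(v+h)(x_*)=h(c)+(x_*-c)\bigl(1+O(\varepsilon^2)\bigr),
\]
and \eqref{eq:h} completes the proof.
\end{proof}

At a finite endpoint $a$ of $I$ we have $p(a)=0$ and $A(a)\to1$. Thus
\begin{equation}\label{eq:endpoint}
f_N(a)=A(a)Q_N(a)\neq0\qquad\text{for large }N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
By Lemma~\ref{lem:finite}, $Z$ consists of zeros of $\eta$, so it does not meet $\overline I$. On $I$, therefore, $\delta$ is comparable to $1+|x|$ and $\varepsilon=O(1/\nu)$.

For large $N$, Lemma~\ref{lem:pair} applies to every $c_{k,N}$. It yields a simple zero $x_{k,n}\in I$ that satisfies \eqref{eq:regular} and lies in the same component of $\mathbb R\setminus\{Q_N'=0\}$ as $c_{k,N}$. These $N$ zeros are consequently distinct and increasing in $k$.

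Conversely, let $x_0\in I$ be any zero of $f_N$. By the lemma, it is within $3Mr(c)$ of a zero $c=c_{k,N}$. It then lies in the disc attached to $c$, so $x_0=x_{k,n}$. The endpoints are excluded by \eqref{eq:endpoint}.
\end{proof}

\section{Proof of Theorem \ref{thm:exceptional}}\label{sect:exceptional}

We need the outer asymptotics of the classical polynomials. They are well known, and the following short proof covers the three families together.

\begin{lemma}\label{lem:outer}
Locally uniformly on $\mathbb C\setminus\overline I$, there is a complete asymptotic expansion
\[
w:=\frac{Q_N'}{\nu Q_N}\sim\sum_{j\ge0}w_j\nu^{-j},\qquad w_0=\frac1g,\quad w_1=\frac{p'-2q}{4p},
\]
with holomorphic coefficients $w_j$ that do not depend on $N$.
\end{lemma}

\begin{proof}
We have $\nu w=\sum_k(x-c_{k,N})^{-1}$. Near any point outside $\overline I$, these functions take values in a fixed open half-plane bounded by a line through $0$. So the functions $w$ form a normal family.

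No subsequence tends to infinity. Otherwise $\nu v=1/w$ and $v'$ would tend to zero, contradicting \eqref{eq:Riccati}. By \eqref{eq:classical},
\[
g^2w^2=1+\frac{pw'+qw}{\nu},
\]
so every limit function is $\pm1/g$. Since $\Im w\,\Im x\le0$, it is $1/g$. Hence
\[
w=\frac1g\Bigl(1+\frac{pw'+qw}{\nu}\Bigr)^{1/2}
\]
for large $N$, with the principal square root. Each substitution of a known expansion into the right side, with Cauchy's estimate for $w'$, gives one further term. The first two substitutions give $w_0$ and $w_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exceptional}]
Near $\zeta$ we use the coordinate $\xi=\int_\zeta^x dx/g$. Since $gg'=-p'/2$,
\begin{equation}\label{eq:xi}
x=\zeta+g(\zeta)\xi-\tfrac14p'(\zeta)\xi^2+O(\xi^3).
\end{equation}
Let $F=f_N/Q_N=A+\nu pBw$. By Proposition~\ref{prop:structure} and Lemma~\ref{lem:outer}, $\xi^mF$ is holomorphic on a fixed small disc around $\zeta$. There it has a uniform expansion
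\begin{equation}\label{eq:F}
\xi^mF\sim\sum_{k\ge0}\nu^{-k}\,\xi^mF_k,\qquad F_0=1.
\end{equation}
The coefficient $F_k$ is the sum of the terms $pB_jw_l$ with $2j-1+l=k$, together with $A_{k/2}$ when $k$ is even. By Proposition~\ref{prop:structure}(c) and $g^2=-p$, it has a pole of order at most $\min(k,m)$, and
\[
F_k=(-1)^k\gamma_k\,\xi^{-k}+O(\xi^{1-k}).
\]
In particular $\xi^mF\to\xi^m$. By Hurwitz's theorem, $\xi^mF$ has exactly $m$ zeros in the disc for large $N$.

To locate them, put $\xi=t/\nu$ and expand each $\xi^mF_k$ in \eqref{eq:F} in its Taylor series. This gives
\begin{equation}\label{eq:inner}
t^mF\sim\sum_{j\ge0}\nu^{-j}G_j(t),\qquad G_0(t)=(-1)^m\theta_m(-t),
\end{equation}
locally uniformly for $t\in\mathbb C$, with polynomials $G_j$. The zeros $-u_k$ of $G_0$ are simple and nonzero. So the $m$ zeros of $\xi^mF$ are simple, they differ from $\zeta$, and their $t$-coordinates have complete expansions in $1/\nu$ beginning with $-u_k$.

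It also follows that $f_N$ has a pole of order exactly $m$ at $\zeta$. Thus $P_n=\eta f_N$ vanishes there to order $\mu-m$.

It remains to find the second term in \eqref{eq:exceptional}. From \eqref{eq:classical} and \eqref{eq:ODE} we get $pF''+(q+2\nu pw)F'+UF=0$. With the values of $w_0$ and $w_1$, this becomes
\[
F_{\xi\xi}+\bigl(2\nu+O(\nu^{-1})\bigr)F_\xi=UF.
\]
By Proposition~\ref{prop:structure}(d), $U=-2\,d(gB_1)/d\xi$. So $U$ has no residue in the variable $\xi$, and $U=m(m+1)\xi^{-2}+O(1)$. Hence, locally uniformly for $t\neq0$,
\[
F_{tt}+\bigl(2+O(\nu^{-2})\bigr)F_t=\Bigl(\frac{m(m+1)}{t^2}+O(\nu^{-2})\Bigr)F.
\]
Inserting \eqref{eq:inner}, we see that $t^{-m}G_0$ and $t^{-m}G_1$ both solve
\[
G''+2G'=m(m+1)\,t^{-2}\,G.
\]
Their Wronskian is both a rational function and a multiple of $e^{-2t}$, so it is zero. Thus $G_1$ is a multiple of $G_0$, and the zeros are at $t=-u_k+O(\nu^{-2})$. Substituting $\xi=-u_k/\nu+O(\nu^{-3})$ in \eqref{eq:xi} gives \eqref{eq:exceptional}.
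\end{proof}

\section{Proof of Theorem \ref{thm:singular}}\label{sect:singular}

A zero of $P_n$ outside $I$ is either a zero of $\eta$ or a zero of $f_N$. In the second case it is not an endpoint, by \eqref{eq:endpoint}. Lemma~\ref{lem:pair} then shows that it lies in $Z$ or has $\varepsilon>\varepsilon_0$. For large $N$, this forces $\delta<2/(\varepsilon_0\nu)$, which proves (a). The same argument proves (b) when $m=0$, since then $\zeta\notin Z$.

For (b) with $m\ge1$, let $\sigma=\sqrt{p(\zeta)}>0$ and $x=\zeta+\sigma t/\nu$. Choose $a_N>0$ and $\phi_N\in[0,2\pi]$ so that
\[
Q_N=a_N\cos\phi_N,\qquad \frac{dQ_N}{dt}=-a_N\sin\phi_N\qquad\text{at }t=0.
\]
It suffices to prove the claim along each subsequence on which $\phi_N$ converges, say to $\phi$.

Let $Y$ solve \eqref{eq:classical} with $Y=e^{i\phi_N}$ and $Y_t=ie^{i\phi_N}$ at $t=0$. Then $\Re Y=Q_N/a_N$ for real $t$. In the variable $t$, equation \eqref{eq:classical} tends to $Y_{tt}+Y=0$, so $Y\to e^{i(t+\phi)}$ locally uniformly on $\mathbb C$. By Proposition~\ref{prop:structure}(a) and (c), again locally uniformly,
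\[
\Psi:=t^m(AY+BpY')\longrightarrow e^{i(t+\phi)}\Theta(t),\qquad
\Theta(t)=\sum_{k=0}^m i^k\gamma_k\,t^{m-k}=i^m\theta_m(-it).
\]
The zeros $iu_k$ of $\Theta$ lie in the open lower half-plane. The function
\[
\Phi(t):=\frac{t^mf_N}{a_N}=\frac12\Bigl(\Psi(t)+\overline{\Psi(\bar t\,)}\Bigr)
\]
is holomorphic and equals $\Re\Psi$ on the real line. We count its zeros in the disc $\Delta=\{|t+\phi|<L\pi\}$, where $L$ is a large fixed integer. By (a), we may choose $L$ so that $\Delta$ contains all non-real zeros of $P_n$ near $\zeta$.

On $\partial\Delta$, the function $\tan(t+\phi)$ is bounded independently of $L$. So there the limit of $\Phi$ equals $t^m\cos(t+\phi)\,(1+O(1/L))$. By the theorems of Rouch\'e and Hurwitz, $\Phi$ has exactly $2L+m$ zeros in $\Delta$ for large $N$.

Now consider the real diameter of $\Delta$, on which $\Psi$ does not vanish for large $N$. At its two ends, the argument of $e^{i(t+\phi)}\Theta(t)$ is within $O(1/L)$ of a multiple of $\pi$. Each zero of $\Theta$ lowers the argument by $\pi+O(1/L)$, so the total increase along the diameter is $(2L-m)\pi+O(1/L)$. The same holds for $\Psi$ when $N$ is large.

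By Proposition~\ref{prop:structure}(b), $AY+BpY'$ is a meromorphic solution of \eqref{eq:ODE}. The Wronskian of its real and imaginary parts is therefore a constant divided by $pW_0$, and
\[
\frac{d}{dt}\arg\Psi=\frac{\kappa_N\,t^{2m}}{pW_0\,|\Psi|^2}
\]
with a constant $\kappa_N$. This constant is positive because the total increase is positive. So $\arg\Psi$ is strictly increasing, and $\Phi=|\Psi|\cos(\arg\Psi)$ has exactly $2L-m$ distinct real zeros in $\Delta$. They are all simple, except that a zero at $t=0$ has multiplicity $2m+1$.

If $\ord_\zeta f_N=-m$, then $\Phi(0)\ne0$, and the number of non-real zeros is $(2L+m)-(2L-m)=2m$. If $\ord_\zeta f_N=m+1$, then $\Phi(0)=0$, and the real zeros counted with multiplicity already number $2L+m$. This proves Theorem~\ref{thm:singular}. \qed

\end{document}
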